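# Burgers Turbulence at Finite Reynolds Number: the Right Tail of the Gradient Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability density $Q(\xi)$ of the velocity gradient is studied for stationary Burgers turbulence with white-in-time forcing of finitely many Fourier modes. It is proved, without closure, that at every viscosity $\nu>0$,

$$Q(\xi)\sim C_+\,\xi^{1-\gamma}\exp(-\xi^3/3B-\alpha_1\xi^2-\alpha_2\xi)\qquad(\xi\to+\infty),$$

where $B$ measures the forcing of the gradient and $0<C_+<\infty$. The constants $\alpha_1\propto\nu$, $\alpha_2\propto\nu^2$ and $\gamma\propto\nu^3$ are found explicitly from three moments of the forcing spectrum. The prefactor exponent is therefore not universal. With a single forced wavenumber it equals $1-104/(1575R^3)$ at Reynolds number $R$, and with two it can exceed 1. The form proposed by Gotoh and Kraichnan corresponds to $\alpha_1=\alpha_2=\gamma=0$ and is not the asymptotic form at any finite $R$.

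## I. INTRODUCTION

The tails of the gradient distribution in randomly forced Burgers turbulence have been studied by operator-product, instanton, closure and master-equation methods [1–8]. Gotoh and Kraichnan [1] proposed four asymptotic ranges. For large positive gradients they dropped the viscous term from the exact equation for $Q$ and obtained $Q\propto\xi\exp(-\xi^3/3B)$, while noting that this step needed justification. The same form was later derived in the limit of zero viscosity [6]. The present paper determines the tail at nonzero viscosity.

A large positive gradient is built up by a sustained fluctuation of the force acting against self-advection. The force is not linear in space, so the ramp that it produces is curved. Viscosity acts on this curvature and lowers the gradient. The relative effect is small, but it multiplies a large exponent. Its first two orders give growing terms in $\ln Q$, and the third changes the power of $\xi$.

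The equations for the derivatives of the velocity at a point form an infinite hierarchy, and a nearby shock can make the higher derivatives very large. The argument therefore has two parts. Sections III and IV show that these derivatives are moderate wherever the gradient is large, apart from events of negligible probability. Sections V and VI construct an accurate solution of the adjoint hierarchy and use it to prove that the normalized tail has a finite positive limit. Section VII treats the conditional dissipation, and Sec. VIII compares the result with earlier work.

## II. STATISTICAL EQUATIONS AND THE RESULT

Let $u$ have zero mean on a circle of length $L$ and obey

$$u_t+uu_x=\nu u_{xx}+f, \tag{1}$$

with $\nu>0$ fixed. The force is a finite, nonempty sum

$$f=\sum_n\,[c_n(t)\cos k_nx+c_n'(t)\sin k_nx]. \tag{2}$$

The $k_n$ are distinct positive multiples of $2\pi/L$. The amplitudes $c_n,c_n'$ are independent Gaussian white noises with covariance $2\sigma_n^2\delta(t-s)$, $\sigma_n>0$. Define

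$$\Gamma(x)=\sum_n\sigma_n^2\cos k_nx,\qquad B=\sum_n\sigma_n^2k_n^2,\qquad m_j=\frac1B\sum_n\sigma_n^2k_n^{2+2j}. \tag{3}$$

Thus $B$ is as in [1], and $m_j$ is the mean of $k^{2j}$ over the spectrum of $f_x$.

We use the following known facts [9,10]. Equation (1) has a unique stationary distribution, which is spatially homogeneous and concentrated on smooth fields. At any time after the initial one, the solution and each of its $x$ derivatives depend continuously on $\int f\,dt$ in the uniform norm.

**Theorem.** *In the stationary state, $u_x$ has a continuous density $Q$. There is a constant $0<C_+<\infty$, depending on $\nu$ and the forcing, such that as $\xi\to+\infty$*

$$Q(\xi)=[C_++o(1)]\;\xi^{1-\gamma}\exp\Big(-\frac{\xi^3}{3B}-\alpha_1\xi^2-\alpha_2\xi\Big), \tag{4}$$

*where*

$$\alpha_1=\frac{\nu m_1}{5B},\qquad \alpha_2=\frac{\nu^2(46m_1^2-25m_2)}{175B}, \tag{5}$$

$$\gamma=\frac{4\nu^3}{14175B}\,\big(175m_3-1175m_1m_2+1234m_1^3\big). \tag{6}$$

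For a single forced wavenumber $k_f$, put $\xi_f=B^{1/3}$, $R=\xi_f/\nu k_f^2$ and $z=\xi/\xi_f$. Then

$$Q\sim{\rm const}\times z^{\,1-104/(1575R^3)}\exp\Big(-\frac{z^3}{3}-\frac{z^2}{5R}-\frac{3z}{25R^2}\Big). \tag{7}$$

Write $a_k=\partial_x^ku(0,0)$ and $\partial_k=\partial/\partial a_k$. Stationary averages are denoted by $\langle\ \rangle$, and $\langle Y;\mathcal A\rangle$ is the average of $Y$ times the indicator of $\mathcal A$. All moments of the $a_k$ are finite, by (22) below.

Let $\Psi$ be a smooth function of finitely many $a_k$, $k\ge1$, with polynomially bounded derivatives. Itô's formula and stationarity give

$$\langle\mathcal L\Psi\rangle=0,\qquad \mathcal L=\sum_k(\nu a_{k+2}-N_k)\partial_k+\sum_{j,k}B_{jk}\partial_j\partial_k+a_1, \tag{8}$$

$$N_k=\frac12\sum_{j=1}^k\binom{k+1}{j}a_ja_{k+1-j},\qquad B_{jk}=(-1)^k\Gamma^{(j+k)}(0). \tag{9}$$

The last term in $\mathcal L$ comes from the homogeneity relation $-\langle u\,\partial_x\Psi\rangle=\langle a_1\Psi\rangle$.

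Take $\Psi=\int\varphi(\xi)(a_1-\xi)_+\,d\xi$, with $\varphi$ smooth and compactly supported. Then (8) shows that $a_1$ has a density, given by

$$BQ(\xi)=\xi M(\xi)-\nu\langle a_3;a_1>\xi\rangle,\qquad M(\xi)=\langle a_1;a_1>\xi\rangle. \tag{10}$$

Since $a_1$ then has no atoms, the right side is continuous. Homogeneity also gives $\langle a_3\varphi(a_1)\rangle=-\langle a_2^2\varphi'(a_1)\rangle\le0$ for increasing $\varphi$. Hence

$$\xi M(\xi)\le BQ(\xi). \tag{11}$$

## III. PATH AVERAGES AND ELEMENTARY BOUNDS

The estimates of this Section hold for each realization of the force, whatever the initial field. Constants $C,c>0$ may depend on $\nu$, $L$, $\Gamma$ and on the orders of the derivatives and moments considered.

For a field of the form (2) at fixed time, let $\|f\|^2=\sum_n(c_n^2+c_n'^2)/4\sigma_n^2$. This norm bounds every $x$ derivative, up to a constant. On the time interval of interest we split the force as

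$$f=p+w_t,\qquad \|w\|\le\epsilon, \tag{12}$$

where $p$ is bounded and piecewise continuous in time and $w$ is continuous. In the calculations we take $w$ smooth in time. No bound will involve the size of $w_t$, so the conclusions about the $a_k$ extend to continuous $w$ by the continuity quoted in Sec. II.

Let $\mu(t)=\max_x(u_x-w_x)\ge0$. Since $u$ has zero mean, $|u|\le C(\mu+\epsilon)$. Differentiation of (1) gives, at the maximum,

$$\dot\mu\le-\mu^2+C\epsilon(1+\epsilon+\mu)+\max_xp_x. \tag{13}$$

The right side is at most $-\mu^2/2+C(1+\epsilon)^2+C\|p\|$. Comparison over the interval $[t-s,t]$ yields the Oleinik-type bound

$$\max_x u_x+\max_x|u|\le C\Big(\frac1s+1+\epsilon+\int_{t-s}^t\|p\|\,dt'\Big). \tag{14}$$

Let $X$ be the diffusion on the real line that runs backward in time from $(x,t)=(0,0)$:

$$dX=-u\,d\tau+\sqrt{2\nu}\,d\beta,\qquad d\tau=-dt. \tag{15}$$

Here $\beta$ is a standard Brownian motion that vanishes at $t=0$. Averages over $\beta$ at fixed force are denoted by $\mathsf E$, variances by ${\rm Var}$, and $L^q$ norms by $|\cdot|_q$. For any smooth field $v$,

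$$d\,v(X,t)=-(v_t+uv_x-\nu v_{xx})\,d\tau+\sqrt{2\nu}\,v_x\,d\beta. \tag{16}$$

Let $h(t)$ be Lipschitz and increase from $h(t_0)=0$ to $h(0)=1$. With integrals over $[t_0,0]$, define

$$A_1=\int\dot h\,dX+\int hf(X,t)\,dt,\qquad A_j=\delta_{j2}\int\dot h^2dt+\int h^j\,\partial_x^{j-1}f(X,t)\,dt\quad(j\ge2). \tag{17}$$

We express the $a_k$ through these variables by the Hopf–Cole and Feynman–Kac representation [11,12]. Write $u=-2\nu(\ln Z)_x$ and $f=V_x$. Then $Z(y,0)$ is an integral over paths ending at $y$, and the normalized path measure for $y=0$ is the law of (15). Write a path ending at $y$ as $X+yh$. Its position at $t_0$ is unchanged, so the Cameron–Martin formula gives

$$\frac{Z(y,0)}{Z(0,0)}=\mathsf E\exp\Big\{-\frac1{2\nu}\Big[y\int\dot h\,dX+\frac{y^2}2\int\dot h^2dt+\int\big(V(X+yh,t)-V(X,t)\big)dt\Big]\Big\}.$$

The $j$th derivative of the bracket at $y=0$ is $A_j$. Therefore

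$$a_k=\sum_\pi(-2\nu)^{1-|\pi|}\,{\rm cum}\big(A_{|I|}:I\in\pi\big), \tag{18}$$

where $\pi$ runs over partitions of $k+1$ objects into blocks $I$, and cum denotes the joint cumulant under $\mathsf E$. In particular,

$$a_1=\mathsf EA_2-\frac1{2\nu}{\rm Var}\,A_1. \tag{19}$$

Let $Y_j=\int h^j\partial_x^{j-1}w_t(X,t)\,dt$ be the part of $A_j$ due to $w$. Applying (16) to $h^j\partial_x^{j-1}w$ gives

$$|Y_j|_q\le C\epsilon\Big[1+\int h^j\big(1+\max_x|u|\big)dt\Big]. \tag{20}$$

Applying (16) to $hu$ gives $A_1=u(0,0)+\sqrt{2\nu}\int(hu_x-\dot h)\,d\beta$, so that

$${\rm Var}\,A_1=2\nu\,\mathsf E\int\big(hu_x(X,t)-\dot h\big)^2dt. \tag{21}$$

As a first application, take $p=0$ on $[-2,0]$ and $h=1+t$ on $[-1,0]$. Let $\epsilon_0=\sup_{-2\le t\le0}\|\int_{-2}^tf\,dt'\|$. Equations (14) and (20) give $|A_j|_q\le C(1+\epsilon_0)^2$. Hence

$$|a_k|\le C(1+\epsilon_0)^{2k+2}. \tag{22}$$

The random variable $\epsilon_0$ has a Gaussian tail.

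## IV. THE FLOW NEAR A LARGE POSITIVE GRADIENT

Put $\theta_k=0.45\max(k-3,0)$, and let $\mathcal G$ be the set on which $a_1\ge1$ and

$$|a_k|\le Ka_1^{1+\theta_k}\qquad(2\le k\le83). \tag{23}$$

We prove that, for a suitable constant $K$ and all large $\xi$,

$${\rm Prob}(a_1>\xi,\ \mathcal G^c)\le\exp\big(-\xi^3/3B-\tfrac12\xi^{2.01}\big), \tag{24}$$

$${\rm Prob}(a_1>\xi)\ge\exp\big(-\xi^3/3B-\xi^{2.003}\big). \tag{25}$$

The decimal exponents are chosen for convenience. The symbol $\lesssim$ will mean an inequality up to a constant times a power of $\ln\xi$.

Let $\xi^{0.334}\le\eta\le\xi^{0.67}$. Set $\tau=1/\xi-t$ and $\zeta=1/\tau$, so that $\dot\zeta=\zeta^2$. We work on the window $1/\xi\le\tau\le3/\eta$, with

$$h=\frac{\zeta}{\xi}\quad\Big(\tau\le\frac1\eta\Big),\qquad h=\frac\eta\xi(2-\eta\tau)\quad\Big(\frac1\eta\le\tau\le\frac2\eta\Big), \tag{26}$$

and $h=0$ for larger $\tau$. Note that $h\le\zeta/\xi$ throughout.

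The inviscid instanton force [3,4] is $\zeta^2\Phi'(x)$, where $\Phi=2[\Gamma(0)-\Gamma(x)]/B$. We shall use

$$0\le\Phi\le x^2,\qquad|\Phi''|\le2,\qquad\Phi'^2\le4\Phi,\qquad\Phi=x^2+O(x^4). \tag{27}$$

The third relation follows from $0\le\Phi(x+s)\le\Phi(x)+s\Phi'(x)+s^2$. The definition of the norm gives, for real $\lambda$ and $y$,

$$\|p-\lambda\Phi'(\cdot-y)\|^2=\|p\|^2-\lambda p_x(y)/B+\lambda^2/B. \tag{28}$$

### A. Confinement of the paths

Suppose that, on the window,

$$p=\zeta^2\Phi'+g,\qquad\int\|g\|\,d\tau\le\Theta\equiv C\eta\ln\xi,\qquad\epsilon\le\xi^{0.01}. \tag{29}$$

By (14), $\mu\le C\Theta$ at $\tau=2/\eta$. At later times, whenever $\mu>\zeta$, Eqs. (13) and (27) give $d(\mu-\zeta)/dt\le C\epsilon\zeta+C\|g\|$. Hence

$$u_x\le\zeta+C\Theta,\qquad|u|\le C(\zeta+\Theta)\qquad(\tau\le2/\eta). \tag{30}$$

Let $\psi_x=u-w$, with the additive function of time chosen so that

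$$\psi_t+\tfrac12\psi_x^2-\nu\psi_{xx}=\zeta^2\Phi+e,\qquad e=\partial_x^{-1}g+\nu w_x-uw+\tfrac12w^2. \tag{31}$$

Here $\partial_x^{-1}g$ has zero mean. By (30), $\int\max_x|e|\,dt\le C\Theta$ over $\tau\le2/\eta$, and we can arrange that $|\psi|\le C\Theta$ at $\tau=2/\eta$.

By (27), $\zeta x^2/2$ is a supersolution and $\zeta\Phi/2$ is a subsolution of (31), apart from $e$ and viscous terms of size at most $\nu\zeta$. These errors have time integrals $O(\Theta)$. The comparison principle on the line gives

$$\tfrac12\zeta\Phi-C\Theta\le\psi\le\tfrac12\zeta x^2+C\Theta.$$

Thus $\tilde\psi=\psi-\zeta x^2/2$ satisfies $|\tilde\psi|\le C(\Theta+\zeta x^4)$, while (30) gives $\tilde\psi_{xx}\le C\Theta$. Taylor's inequality at $x\pm\ell$ then yields

$$|\tilde\psi_x|\le C(\Theta+\zeta\ell^4)/\ell+C\Theta\ell\qquad(\ell\ge|x|).$$

Choose $\ell=\max[|x|,(\Theta\tau)^{1/4}]$. For $|x|\le1$ and $\Theta\tau\le1$ we obtain

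$$|u-\zeta x|\le C\zeta\,(|x|^3+\rho),\qquad\rho=(\Theta\tau)^{3/4}. \tag{32}$$

Equation (15) can be written

$$d(\tau X)=\tau(\zeta X-u)\,d\tau+\sqrt{2\nu}\,\tau\,d\beta.$$

Since $\rho^2/\tau\ge\xi^{0.001}$, the Gaussian maximal inequality on dyadic intervals shows that $|\int_{1/\xi}^\tau\tau'd\beta|\le\tau\rho$ and $|\beta|\le1$ throughout the window, except with path probability $\exp(-\xi^c)$. On such paths, as long as (32) applies,

$$|X(\tau)|\le C\sup_{\tau'\le\tau}|X(\tau')|^3+C\rho.$$

By continuity, $|X|\le C\rho$ up to $\tau=c/\Theta$, for a small constant $c$. Beyond that point (30) gives $|X|\lesssim1$. On the exceptional paths (30) gives $|X|\le C(\ln\xi+|\beta|)$. Hence, for every $q$,

$$|X(\tau)|_q\lesssim(\eta\tau)^{3/4}\qquad(\tau\le2/\eta). \tag{33}$$

Let $\rho_0=(\eta/\xi)^{3/4}$ and $\tilde A_j=A_j-\mathsf EA_j$. Integrate $\int\dot h\,dX$ by parts, using $\ddot h=2\zeta^2h$ for $\tau<1/\eta$. The boundary term and the contribution of $\zeta^2\Phi'$ from $\tau>1/\eta$ are $\lesssim\eta^2/\xi$ in $L^q$. What remains of $A_1$ is

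$$\int_{\tau<1/\eta}h\zeta^2[\Phi'(X)-2X]\,dt+\int hg(X,t)\,dt+Y_1.$$

Now $|\Phi'(x)-2x|\le C|x|^3$, $|g(X,t)-g(0,t)|\le C\|g\||X|$ and $h(\eta\tau)^{3/4}\le\rho_0$. Equations (20) and (33) therefore give

$$|\tilde A_1|_q\lesssim\eta^2/\xi+\rho_0\int\|g\|\,d\tau+\epsilon. \tag{34}$$

For $j\ge2$, compare the integrand in (17) with its value at $X=0$. This gives

$$|\tilde A_j|_q\lesssim\xi\rho_0,\qquad|\mathsf EA_j|\le C\xi. \tag{35}$$

### B. Proof of the lower bound (25)

Take $\eta=\xi^{0.334}$ and $p=\zeta^2\Phi'$. By (28), $\int\|p\|^2dt\le\xi^3/3B$. The Cameron–Martin formula and the symmetry of Brownian motion show that (12) holds on the window with $\epsilon=1$ with probability at least $\frac12\exp(-\xi^3/3B)$.

On this event (29) holds with $g=0$, so (34) gives ${\rm Var}\,A_1\lesssim1$. Also $\Phi''\ge2-Cx^2$, and

$$\int(\dot h^2+2h^2\zeta^2)\,dt\ge\xi-\eta^3/\xi^2,\qquad\int h^2\zeta^2\,\mathsf EX^2\,dt\lesssim\xi\rho_0^2=\xi^{0.001}.$$

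By (19) and (20), $a_1>\xi-\xi^{0.002}$ for large $\xi$. Replacing $\xi$ by $\xi+2\xi^{0.002}$ proves (25).

### C. Proof of the upper bound (24)

Take $\eta=\xi^{0.67}$. Divide the window into $D=O(\xi^{1.33})$ equal steps of length at most $\xi^{-2}$. Let $p$ be the time average of $f$ on each step. Then $w$ consists of Brownian bridges independent of $p$, and we put $\epsilon=\sup\|w\|$.

For a small constant $c$, $\langle\exp(c\xi^2\epsilon^2)\rangle\le CD$. The action $\mathcal I=\int\|p\|^2dt$ is half a chi-square variable with $O(D)$ degrees of freedom, so $\langle\exp[(1-\xi^{-3})\mathcal I]\rangle\le\xi^{CD}$. By Markov's inequality,

$$\mathcal I+c\xi^2\epsilon^2\le\xi^3/3B+\eta^3 \tag{36}$$

fails with probability at most the right side of (24). It remains to show that (36) and $a_1>\xi$ imply (23).

Equations (36) and (14), with $s=1/\xi$, give $|u|\le C\xi$ for $\tau\le2/\eta$. Thus $|Y_2|_q\le C\epsilon$, by (20). Define, over the whole window,

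$$\mathcal D=\int\|p-\xi^2h^2\Phi'(\cdot-X)\|^2dt\ \ge0.$$

From (26), $\xi^2\int\dot h^2dt=(\xi^3+2\eta^3)/3$ and $\xi^4\int h^4dt=\xi^3/3-2\eta^3/15$. So (28) gives

$$\frac{\xi^2}{B}(A_2-Y_2)=\frac{2\xi^3}{3B}+\frac{8\eta^3}{15B}+\mathcal I-\mathcal D. \tag{37}$$

Insert this in (19), and use $a_1>\xi$, Eq. (36), and $C\xi^2\epsilon\le\frac12c\xi^2\epsilon^2+C'\xi^2$. The result is

$$\mathsf E\mathcal D+\xi^2\,{\rm Var}\,A_1+\xi^2\epsilon^2\le C\eta^3. \tag{38}$$

We deduce (29) from (38). First, $\epsilon\le\xi^{0.01}$ for large $\xi$. Second, some path has $\mathcal D\le C\eta^3$, and the Schwarz inequality then gives $\int_\tau^{3\tau/2}\|p\|\,d\tau'\le C/\tau$ for $\tau\le2/\eta$. By (14), $|u|\le C\zeta$ there.

On $\tau\le1/\eta$ we have $\dot h=\zeta h$ and $h\ge\eta/\xi$. Equations (21) and (38) therefore give $\mathsf E\int(u_x-\zeta)^2d\tau\le C\eta$, and hence $\mathsf E\int u_x^2\,d\tau\le C\xi\ll\eta^2$, over this range. Consequently there is a path for which $\mathcal D\le C\eta^3$ and, for all $\tau\le1/\eta$,

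$$\Big|\int_{1/\xi}^\tau u_x\,d\beta\Big|\le\eta,\qquad\Big|\int_{1/\xi}^\tau w_t(X,t)\,d\tau'\Big|\le\eta,\qquad|\beta|\le\eta\tau.$$

Indeed, the condition on $\mathcal D$ has path probability at least $\frac12$, and each of the other three has probability tending to 1. For the first this follows from Doob's inequality. For the second, apply (16) to $w$ and use $|u|\le C\zeta$. For the third, use $\eta^2/\xi\to\infty$.

Since $\Phi'(0)=0$, this path satisfies

$$\int_{\tau<1/\eta}|p(X,t)|\,d\tau\le C(\mathcal D/\eta)^{1/2}\le C\eta.$$

Apply (16) to $u$, and recall that $|u|\le C\eta$ at $\tau=1/\eta$. It follows that $|u(X,t)|\le C\eta$ for all $\tau\le1/\eta$, and then from (15) that $|X|\le C\eta\tau$. Therefore

$$\int\|p-\zeta^2\Phi'\|\,d\tau\le C\eta+C\int_{\tau<1/\eta}\zeta^2|X|\,d\tau\le C\eta\ln\xi.$$

This is (29).

Now (34) and (35) give $|\tilde A_1|_q\lesssim\xi^{0.4225}$, and $|\tilde A_j|_q\lesssim\xi^{0.7525}$ for $j\ge2$, for every $q$. Put $\Delta=\xi^{0.45}$. Then $|\tilde A_1|\le\Delta$ and $|\tilde A_j|\le\Delta^2$, except on a set of paths whose contribution to any moment is smaller than every power of $1/\xi$. Moreover,

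$$\mathsf E\tilde A_j^2\le C\xi^{0.01}\Delta^{2j-2}. \tag{39}$$

For $j=1$ this is part of (38). For $j=2$ it follows from $\mathsf E|\tilde A_2|\le C\xi^{0.01}$, a consequence of (37) and (38). For $j\ge3$ it follows from $|\tilde A_j|\le\Delta^2$.

A term of (18) with more than one block is a sum of products of central moments of order at least two. In each such moment, bound two factors by (39) and the others by $|\tilde A_j|\le\Delta^j$. The single-block term is bounded by (35). We obtain

$$|a_k|\le C\xi+C\xi^{0.01}\Delta^{k-1}\le K\xi^{1+\theta_k}\qquad(2\le k\le83).$$

Since $a_1>\xi$, this implies (23), and (24) is proved.

## V. EXPANSION OF THE ADJOINT EQUATION

We seek an approximate solution $e^S$ of $\mathcal Le^S=0$ for $a_1\le\xi$, with $S=0$ at $a_1=\xi$. Put $S=(a_1^3-\xi^3)/3B+\Sigma$. The residual $\mathcal R=e^{-S}\mathcal Le^S$ is

$$\mathcal R=\mathcal V\Sigma+\frac{\nu a_1^2a_3}B+3a_1+\nu\sum_ka_{k+2}\partial_k\Sigma+\sum_{j,k}B_{jk}\big(\partial_j\Sigma\,\partial_k\Sigma+\partial_j\partial_k\Sigma\big), \tag{40}$$

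where $\mathcal V=\sum_k(2B_{1k}a_1^2/B-N_k)\partial_k$.

Expand $\Sigma=\sum_{n\ge1}\Sigma_n$, with $\Sigma_n$ homogeneous of degree $3-n$ in $(a,\xi)$. Setting $\mathcal R=0$ order by order gives

$$-\mathcal V\Sigma_n=\delta_{n1}\frac{\nu a_1^2a_3}B+3\delta_{n3}a_1+\nu\sum_ka_{k+2}\partial_k\Sigma_{n-1}+\sum_{j,k}B_{jk}\Big(\sum_{i=1}^{n-1}\partial_j\Sigma_i\,\partial_k\Sigma_{n-i}+\partial_j\partial_k\Sigma_{n-3}\Big). \tag{41}$$

Here $\Sigma_n=0$ for $n\le0$, and every $\Sigma_n$ is required to vanish at $a_1=\xi$.

### A. Structure of the terms

Introduce $r=a_1/\xi$ and $b_k=a_k/a_1$ for $k\ge2$. In the variables $(a_1,b)$,

$$\mathcal V=a_1\Big(a_1\frac\partial{\partial a_1}+\mathcal T\Big),\qquad\mathcal T=\sum_{k\ge2}\Big[\frac{2B_{1k}}B-(k+2)b_k-\frac12\sum_{j=2}^{k-1}\binom{k+1}jb_jb_{k+1-j}\Big]\frac\partial{\partial b_k}. \tag{42}$$

The vector field $\mathcal T$ is triangular and has a unique zero $b^*$, which attracts every orbit.

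Give $b_k$ the weight $k-1$. The operator $\mathcal T$ preserves the finite-dimensional space of polynomials of weight at most $W$. It sends a monomial $\prod b_{k_i}$ to $-\sum(k_i+2)$ times itself, plus monomials of lower weight, or of equal weight with more factors. Its eigenvalues are thus a simple zero and integers $-\lambda\le-4$. For such a polynomial $P$, it follows that $e^{s\mathcal T}P$ equals $P(b^*)$ plus a finite sum of terms $s^le^{-\lambda s}$ with polynomial coefficients.

Let $\mathcal C_{d,W}$ be the span of the functions $a_1^dr^m(\ln r)^lP(b)$, where $P$ has weight at most $W$ and the integers $m,l$ satisfy either $m\ge1,\ l\ge0$ or $m=l=0$. Both indices add under multiplication, and $\partial_k$ maps $\mathcal C_{d,W}$ into $\mathcal C_{d-1,W-k+1}$.

The solution of $\mathcal V\Sigma=a_1^{d+1}r^m(\ln r)^lP(b)$ that vanishes at $r=1$ is

$$\Sigma=-a_1^d\,r^m\int_0^{\ln(1/r)}e^{(d+m)s}(\ln r+s)^l\,e^{s\mathcal T}P\,ds. \tag{43}$$

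Let $d\le2$. Integration produces the powers $r^m$ and $r^{\lambda-d}$, including the case $\lambda=0$, possibly with logarithms. All the resulting terms belong to $\mathcal C_{d,W}$, with two exceptions. Both come from the zero eigenvalue:

- For $d=1$ or $2$, the upper limit gives a constant times $\xi^d$.
- For $d=m=l=0$, there is a term $P(b^*)\ln r$.

The first exception has zero derivatives, and the derivative of the second lies in $\mathcal C_{-1,0}$. By induction, the right side of (41) lies in $\mathcal C_{4-n,2n}$, and

$$\Sigma_n+\delta_{n1}\alpha_1\xi^2+\delta_{n2}\alpha_2\xi-\delta_{n3}\,\kappa\ln r\ \in\ \mathcal C_{3-n,2n}. \tag{44}$$

This defines the constants $\alpha_1,\alpha_2,\kappa$.

We stop the series at $n=40$, so that $S$ involves only $a_1,\dots,a_{81}$. We also replace each $b_k$ in $S$ by $b_k\chi(b_k/Ka_1^{\theta_k})$, where $\chi$ is smooth, equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. This changes nothing on $\mathcal G$ and preserves $S=0$ at $a_1=\xi$. Define

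$$G=e^{S+\Lambda},\qquad\Lambda=\frac{\xi^3}{3B}+\alpha_1\xi^2+\alpha_2\xi+\kappa\ln\xi. \tag{45}$$

In a monomial of weight at most $2n$ we have $\sum\theta_{k_i}\le0.9(n-1)$. After the replacement, an element of $\mathcal C_{d,2n}$ is therefore $O(a_1^{d+0.9(n-1)})$. On $\mathcal G$, the residual (40) is a finite sum of elements of $\mathcal C_{4-n,2n}$ with $n\ge41$, involving only $a_1,\dots,a_{83}$. Thus, uniformly for $1\le a_1\le\xi$,

$$\ln G=\frac{a_1^3}{3B}+O(a_1^2),\qquad\partial_kS=\delta_{k1}\frac{a_1^2}B+O(a_1),\qquad\mathcal R=O(1/a_1)\ \text{ on }\mathcal G. \tag{46}$$

The first two estimates hold off $\mathcal G$ as well, and there $|\mathcal R|$ is bounded by a polynomial in the $|a_k|$ that does not depend on $\xi$. Finally, (44) shows that $G$ and its derivatives converge as $\xi\to\infty$ at fixed $a$, because every term containing $r$ tends to zero.

### B. Values of the constants

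The equations are invariant under a change of sign of all even-order $a_k$. For $n\le3$ they contain no second derivatives, so we may set these $a_k$ to zero. The coefficients needed are $B_{13}=-Bm_1$, $B_{15}=B_{33}=Bm_2$ and $B_{17}=B_{35}=-Bm_3$. Then

$$\mathcal V=a_1^2\partial_1-(2m_1a_1^2+4a_1a_3)\partial_3+(2m_2a_1^2-6a_1a_5-10a_3^2)\partial_5-(2m_3a_1^2+8a_1a_7+56a_3a_5)\partial_7+\cdots,$$

$$b_3^*=-\frac{2m_1}5,\qquad b_5^*=\frac{2m_2}7-\frac{8m_1^2}{35},\qquad b_7^*=-\frac{2m_3}9+\frac{32m_1m_2}{45}-\frac{128m_1^3}{225}.$$

Write $\Sigma_n=\nu^ns_n/B$ for $n=1,2$. The first equation is $\mathcal Vs_1=-a_1^2a_3$, with solution

$$s_1=\tfrac13a_1a_3+\tfrac13m_1a_1^2-\tfrac13r^3a_1(a_3-b_3^*a_1)-\tfrac15m_1\xi^2. \tag{47}$$

This gives $\alpha_1$ in (5). The second equation is

$$-\mathcal Vs_2=a_3\partial_1s_1+a_5\partial_3s_1+(\partial_1s_1)^2-2m_1\partial_1s_1\,\partial_3s_1+m_2(\partial_3s_1)^2. \tag{48}$$

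On the ray $b=b^*$ we have $\mathcal V=a_1^2\,d/da_1$, and

$$\partial_1s_1=m_1a_1(8-2r^3)/15,\qquad\partial_3s_1=a_1(1-r^3)/3.$$

Integration of the five terms of (48) from $r=0$ to $r=1$ gives

$$-\frac{B\alpha_2}{\nu^2}=-\frac{m_1^2}5+\frac{b_5^*}4+\frac{44m_1^2}{175}-\frac{9m_1^2}{35}+\frac{m_2}{14}=\frac{m_2}7-\frac{46m_1^2}{175}, \tag{49}$$

which completes (5).

The constant $\kappa$ involves only the parts of $s_1,s_2$ that are independent of $\xi$. These are $\bar s_1=(a_1a_3+m_1a_1^2)/3$ and

$$\bar s_2=\frac{a_5}{18}-\frac{a_3^2}{81a_1}+\frac{19m_1a_3}{81}+\Big(\frac{38m_1^2}{81}-\frac{2m_2}9\Big)a_1. \tag{50}$$

Expression (50) is checked by substitution in (48) with $\bar s_1$ in place of $s_1$. It is unique because $1+\mathcal T$ is invertible on polynomials. By (41) and (43),

$$\kappa=-3-\frac{\nu^3}B\sum_kv_k\,\partial_k\bar s_2,\qquad v_k=a_{k+2}+\frac2B\sum_jB_{jk}\,\partial_j\bar s_1,$$

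evaluated at $a_1=1$, $b=b^*$. At that point $\partial_3\bar s_2=11m_1/45$, $\partial_5\bar s_2=1/18$, and

$$v_1=0,\qquad v_3=\frac{20m_2}{21}-\frac{136m_1^2}{105},\qquad v_5=-\frac{8m_3}9+\frac{16m_1m_2}9-\frac{128m_1^3}{225}. \tag{51}$$

Hence $\kappa=\gamma-3$, with $\gamma$ given by (6).

## VI. THE ASYMPTOTIC FORM OF THE TAIL

The theorem is now equivalent to the convergence of

$$J(\xi)=\xi^2e^{\Lambda}Q(\xi)$$

to a finite positive limit.

Let $\omega(a_1)$ be smooth, with $\omega,\omega',\omega''$ bounded. Suppose that $\omega$ vanishes for $a_1\le1$, has a positive limit at infinity, and satisfies $\omega'=O(a_1^{-2})$. In (8) take $\Psi=\omega G$ for $a_1\le\xi$, and $\Psi=\Psi_0\equiv\omega(\xi)e^\Lambda$ for $a_1\ge\xi$.

This function has a corner at $a_1=\xi$. To smooth it, use $\Psi_0+(\Psi-\Psi_0)\vartheta(s)$, where $s=(\xi-a_1)/\delta$ and $\vartheta$ increases smoothly from 0 to 1 on $[0,1]$. By (46), the slope $\partial_1\Psi$ in the layer $0<s<1$ is $\Psi_0(\xi^2/B)[1+O(1/\xi)]$, uniformly in the other variables. The term $B\partial_1^2$ then contributes

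$$-\Psi_0\,\xi^2Q(\xi)\,[1+O(1/\xi)]$$

as $\delta\to0$, because $Q$ is continuous and $\int(s\vartheta''+2\vartheta')\,ds=1$. The other terms containing derivatives of $\vartheta$ are confined to the layer and are dominated by an integrable function, since $\Psi-\Psi_0$ and $\partial_k\Psi$, $k\ge2$, are $O(\delta)$ there. Their averages tend to zero.

The region $a_1>\xi$ contributes $\Psi_0M(\xi)$, which by (11) can be absorbed in the error above. We obtain

$$[1+O(1/\xi)]\,\omega(\xi)J(\xi)=\big\langle G\,(\omega\mathcal R+U\omega'+B\omega'');\ 1<a_1<\xi\big\rangle, \tag{52}$$

where $U=-a_1^2+\nu a_3+2\sum_kB_{1k}\partial_kS$. On $\mathcal G$, (23) and (46) give $U=a_1^2+O(a_1)$.

Next we bound the contribution of $\mathcal G^c$. Let $P$ be a fixed polynomial in the $|a_k|$. On a slice $y<a_1\le y+1$, (46) gives $G\le\exp(y^3/3B+Cy^2)$. If $\epsilon_0\le y^2$, then (22) bounds $P$ by a power of $y$, and (24) applies. The event $\epsilon_0>y^2$ contributes at most $\exp(-cy^4)$. Summation over slices gives, for all large $\ell$ and uniformly in $\xi$,

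$$\langle G|P|;\ \ell<a_1<\xi,\ \mathcal G^c\rangle\le\exp(-\tfrac14\ell^{2.01}). \tag{53}$$

Three choices of $\omega$ complete the proof.

*Boundedness.* Take $\omega=1+1/a_1$ for $a_1\ge2$. If $\ell$ is large, the parenthesis in (52) is at most $-\frac12$ on $\mathcal G\cap\{a_1>\ell\}$. The contributions of $a_1\le\ell$ and of $\mathcal G^c$ are bounded uniformly in $\xi$. Since $J\ge0$, it follows, using (53) once more, that

$$\langle G;\ 1<a_1<\xi\rangle\le C. \tag{54}$$

*Convergence.* Take $\omega=1$ for $a_1\ge2$. By (46), (53) and (54), the contribution of $a_1>\ell$ to (52) is $O(1/\ell)$, uniformly in $\xi$. The contribution of $a_1\le\ell$ converges as $\xi\to\infty$, by dominated convergence. Hence $J(\xi)$ has a finite limit $C_+\ge0$.

*Positivity.* Take $\omega(a_1)=\int_\ell^{a_1}\vartheta(y-\ell)\,y^{-2}dy$ for $a_1\ge\ell$, and zero below. With $\vartheta=\vartheta(a_1-\ell)$, we have

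$$\omega\le\vartheta/\ell,\qquad\omega'=\vartheta/a_1^2,\qquad\omega''\ge-2\vartheta/a_1^3.$$

For large $\ell$, the parenthesis in (52) is therefore at least $\vartheta/2$ on $\mathcal G$. For $a_1>\ell+1$, (46) gives $G\ge\exp[(\ell+1)^3/3B-C\ell^2]$. Let $\xi\to\infty$ and use (24), (25) and (53):

$$\omega(\infty)\,C_+\ge\tfrac12e^{-C\ell^2}\Big(e^{-(\ell+1)^{2.003}}-e^{-\ell^{2.01}/2}\Big)-e^{-\ell^{2.01}/4}.$$

The right side is positive for large $\ell$, so $C_+>0$. Since $\kappa=\gamma-3$, this proves (4). ∎

## VII. THE CONDITIONAL MEAN OF DISSIPATION

The unclosed quantity in the equation for $Q$ is $H(\xi)=\langle u_{xxx}\,|\,u_x=\xi\rangle$ [1,13]. Differentiation of (10) gives, for almost every large $\xi$,

$$B\frac{Q'}Q=-\xi^2+\frac MQ+\nu H.$$

By (4), $M/Q\sim B/\xi$. Integration from a fixed large lower limit, and comparison with (4), yield

$$\nu\int^\xi H(\xi')\,d\xi'=-B\big[\alpha_1\xi^2+\alpha_2\xi+\gamma\ln\xi\big]+o(\ln\xi). \tag{55}$$

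In this integrated sense, $H\sim-\frac25m_1\xi$. The leading curvature is independent of viscosity and is fixed by the forcing spectrum. The term $\nu H$ is small compared with $\xi^2$, but it is large compared with $M/Q$, the term responsible for the inviscid prefactor $\xi$.

## VIII. DISCUSSION

The cubic exponential was predicted by Polyakov [2] and recovered by instanton methods [3,4], which did not fix the prefactor. The prefactor $\xi$ was proposed in [1]. E and Vanden Eijnden [6] obtained it from a master equation for the inviscid limit, working with piecewise smooth solutions. They also derived the $-7/2$ left tail predicted in [5], which replaces the $-3$ law of [1]; see [7] for a review. At finite viscosity, Gaussian fluctuations about the instanton have been evaluated numerically [8]. To our knowledge, the asymptotic form at nonzero viscosity has not been obtained before.

The instanton used in Sec. IV is that of [3,4], and the term $a_1$ in (8) is the change-of-measure term of [1,13]. The maximum principle, the path representation and the exponential expansion are standard tools. What is new here is the conditional estimate (24), which permits the hierarchy to be truncated with a controlled error, and the resulting formulas (4)–(6).

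The mapping approximation reported in [1] gives, at finite Reynolds number, the prefactor $\xi$ and a viscous term in the exponent that is linear in $\xi$. The theorem excludes this as an asymptotic form, since $\alpha_1>0$ for every forcing.

The three corrections have a simple heuristic interpretation. While the gradient is $\zeta$, diffusion and stretching balance over a length of order $(\nu/\zeta)^{1/2}$. The force is effectively averaged over this length, and the averaging can be expanded in powers of $\nu k_f^2/\zeta$. The inviscid action is $\int\zeta^2d\zeta/B$, so the $n$th correction is proportional to $\nu^n\int^\xi\zeta^{2-n}d\zeta$. It grows with $\xi$ only for $n\le3$. At $n=3$ every octave of $\zeta$ contributes equally, and the prefactor exponent is shifted.

The shift can have either sign. It is positive for one forced wavenumber. If wavenumbers $k_f$ and $2k_f$ carry fractions $\frac23$ and $\frac13$ of $B$, the parenthesis in (6) equals $-378k_f^6$, and the exponent exceeds 1. If they carry equal fractions, $\gamma=0$.

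The shift is numerically small at large $R$. In (7), $\gamma$ is about $2\times10^{-5}$ at $R=15$, so it does not conflict with the exponent near 1 seen in the simulations of [1]. The quadratic term is much larger, and reaches unity at $\xi=(5R)^{1/2}\xi_f$.

The theorem concerns $\xi\to\infty$ at fixed $\nu$. Its error term has not been shown to be uniform as $\nu\to0$, and the constant $C_+$ has not been evaluated. The ranges of negative gradient are not treated here.
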